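# A Nested Exponential Mechanism for Differentially Private PCA and Nonconvex Learning at the Convex Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** In empirical risk minimization, each of $n$ individuals holds a loss function on a set $\Theta\subset\mathbb R^p$, and the goal is to minimize the average loss. For Lipschitz losses on the unit ball, the optimal excess risk under $(\epsilon,\delta)$-differential privacy is about $\sqrt p/(n\epsilon)$ with convexity and $p/(n\epsilon)$ without it. Principal component analysis (PCA) is nonconvex, yet it attains the convex rate. We show that this is a general phenomenon. If each loss is an arbitrary Lipschitz function of $k$ linear measurements of the parameter, chosen by its owner, then the optimal *global* excess risk is $\widetilde\Theta(\sqrt{kp}/(n\epsilon))$. In particular, privacy costs no more for nonconvex generalized linear models than for convex ones. We also obtain bounds for projection pursuit, for deep networks, and for coherence-adaptive PCA without a gap condition. The algorithm is a tower of exponential mechanisms at geometrically decreasing temperatures. Like the exponential mechanism, it is not computationally efficient in general.

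## 1 Introduction

Given a matrix $A\in\mathbb R^{n\times d}$ with rows $a_i$, its first principal component is the unit vector $x$ maximizing $\sum_i\langle a_i,x\rangle^2$. Many other methods replace the square by a different function. The absolute value gives $\ell_1$-PCA, and measures of non-Gaussianity give independent component analysis. A function that depends on a label gives robust regression, classification with a ramp loss, or the fitting of a neuron. All of these problems are nonconvex.

When every row belongs to one individual, nonconvexity can be expensive. For convex Lipschitz losses on the unit ball of $\mathbb R^p$, the total loss can be privately minimized with additive error $\widetilde O(\sqrt p/\epsilon)$ (Bassily et al., 2014). For general Lipschitz losses, the exponential mechanism of McSherry and Talwar (2007) has error $\widetilde O(p/\epsilon)$, and this is optimal regardless of running time (Ganesh et al., 2022, 2023).

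PCA escapes this lower bound. Dwork et al. (2014) find the first component with error $\widetilde O(\sqrt d/\epsilon)$. Nguyen et al. (2026) and Le et al. (2026) do better on incoherent matrices, where no row has a large projection on the solution. These algorithms perturb the covariance matrix or run the power method, so they need a quadratic objective. The coherence-adaptive ones also need a large eigengap. This leaves a basic question: which property of PCA makes it cheap to solve privately, and which other nonconvex problems share it?

We show that one property suffices: *each individual sees the solution through only a few numbers.* No convexity, smoothness, eigengap or distributional assumption is needed.

### 1.1 Our contributions

A loss is a **$k$-index loss with constant $L$** if it has the form $f(\theta)=\phi(B\theta)$, where $B\in\mathbb R^{k\times p}$ has $\|B\|_2\le1$ and $\phi:\mathbb R^k\to\mathbb R$ is $L$-Lipschitz. Both $B$ and $\phi$ are private and may vary between individuals. We write $F=\sum_{i=1}^nf_i$ for the total loss. The Gaussian width of $\Theta$ is $w(\Theta)=\mathbb E\max_{\theta\in\Theta}\langle g,\theta\rangle$, where $g\sim N(0,I_p)$.

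**Theorem 1.** *Let $\Theta\subset\mathbb R^p$ be any compact set and let $\epsilon,\delta\in(0,1]$. There is an $(\epsilon,\delta)$-differentially private algorithm that, given $n$ $k$-index losses with constant $L$, outputs $\widehat\theta\in\Theta$ with*
$$
\mathbb E\,F(\widehat\theta)-\min_\Theta F=O\left(\frac{L\,w(\Theta)\sqrt{k+\log(1/\delta)}}{\epsilon}\,\log^{3/2}(2np)\right).
$$
*If $F(\theta)-F(\theta^\star)\ge\kappa\|\theta-\theta^\star\|^2$ on $\Theta$ for some $\theta^\star\in\Theta$ and $\kappa>0$, then the same output has expected excess loss $\widetilde O\big(L^2kp/(\kappa\epsilon^2)\big)$. Both bounds hold more generally for the $(L,k)$-narrow losses of Definition 7.*

On the unit ball the first bound is $\widetilde O(L\sqrt{kp}/\epsilon)$. It is the convex rate at $k=1$ and the rate of the exponential mechanism at $k=p$. It is optimal for every $k$.

**Theorem 2.** *Let $1\le k\le p$, $\epsilon\in(0,1]$, $\delta\le\epsilon/100$ and $n\ge p/\epsilon$, and let $\Theta$ be the unit ball. Every $(\epsilon,\delta)$-differentially private algorithm has expected excess loss at least $\sqrt{kp}/(34\epsilon)$ on some dataset of $n$ $k$-index losses with constant $1$.*

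We give three applications. In all of them $a_i\in\mathbb R^d$ and $\|a_i\|\le1$.

**Corollary 3 (Generalized linear models).** *Let $f_i(\theta)=\phi_i(\langle a_i,\theta\rangle)$, where each $\phi_i$ is $1$-Lipschitz and $\phi_i(0)=0$. There is an $(\epsilon,\delta)$-differentially private algorithm whose output $\widehat\theta\in\mathbb R^d$ satisfies*
$$
\frac1n\Big(\mathbb E\,F(\widehat\theta)-\min_{\|\theta\|\le1}F(\theta)\Big)=\widetilde O\left(\min\left\{\frac{\sqrt d}{n\epsilon},\frac1{\sqrt{n\epsilon}}\right\}\right).
$$
*The second bound has no dependence on $d$, even in its logarithms. For i.i.d. records, the expected excess population risk obeys the same bound plus $2/\sqrt n$.*

For PCA, let $A=U\Sigma V^\top$ have singular values $\sigma_1\ge\sigma_2\ge\cdots$, and let $V_k$ contain the top $k$ right singular vectors. We measure coherence by $\mu_k=\max_i\|V_k^\top a_i\|$, which is at most $\min\{1,\sqrt k\,\sigma_1\|U\|_\infty\}$. Here $\|U\|_\infty=\max_{i,j}|U_{ij}|$.

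**Corollary 4 (Projection pursuit and PCA).** *Each of the following can be achieved with $(\epsilon,\delta)$-differential privacy.*

1. *For any $L$-Lipschitz $\phi:\mathbb R^k\to\mathbb R$, maximize $\sum_i\phi(X^\top a_i)$ over $X\in\mathbb R^{d\times k}$ with orthonormal columns, with expected error $\widetilde O(Lk^{3/2}\sqrt d/\epsilon)$.*
2. *Without knowing $\mu_k$, output such a matrix $\widehat X$ with*
$$\|AV_k\|_F^2-\mathbb E\|A\widehat X\|_F^2=\widetilde O\big((\mu_kk^{3/2}\sqrt d+1)/\epsilon\big).$$
3. *Given a parameter $\mu$, output a unit vector $\widehat x$ such that, whenever $\mu\ge\mu_1$ and $\Delta_1:=\sigma_1^2-\sigma_2^2>0$, with probability at least $0.9$,*
$$\sin^2\angle(\widehat x,v_1)=\widetilde O\big(d\mu^2/(\epsilon^2\Delta_1^2)\big).$$

The measurements may also be adaptive, as in a deep network. Consider weights $\theta=(W_1,\dots,W_H)$ and the forward pass $h_0=a$, $h_\ell=\rho(W_\ell h_{\ell-1})$. The activation $\rho$ acts coordinatewise, is $1$-Lipschitz, and has $\rho(0)=0$.

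**Corollary 5 (Deep networks).** *Suppose the network has $p$ weights and $k$ non-input neurons, and each loss is a $1$-Lipschitz function of $h_H$. Let $\Theta$ be a compact set of Euclidean diameter $R$ on which $\|W_\ell\|_2\le1$ for all $\ell$. Then $F$ can be minimized over $\Theta$ with $(\epsilon,\delta)$-differential privacy and expected error $\widetilde O(R\sqrt{Hkp}/\epsilon)$.*

For fixed depth and diameter, the cost of privacy is therefore at most the geometric mean of the number of neurons and the number of weights.

### 1.2 Comparison with prior works

**Table 1.** Global excess of the average loss on worst-case data. Logarithmic factors are omitted, and $L$, $R$ and $H$ are constants.

| Nonconvex problem | Exponential mechanism | Our algorithm |
|---|---|---|
| Generalized linear model | $d/(n\epsilon)$ | $\sqrt d/(n\epsilon)$, optimal |
| The same, after a random projection | $(n\epsilon)^{-1/3}$ | $(n\epsilon)^{-1/2}$, optimal |
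| $k$-index losses on the ball | $p/(n\epsilon)$ | $\sqrt{kp}/(n\epsilon)$, optimal |
| Rank-$k$ projection pursuit | $kd/(n\epsilon)$ | $k^{3/2}\sqrt d/(n\epsilon)$ |
| Network with $k$ neurons | $p/(n\epsilon)$ | $\sqrt{kp}/(n\epsilon)$ |

**Comparison with nonconvex guarantees.** To our knowledge, the middle column contains the best previous bounds for these classes, even with unlimited computation. Faster rates for nonconvex generalized linear models fall into two groups. The first bounds the gradient norm and gives no global guarantee (Song et al., 2021; Arora et al., 2023; Lowy et al., 2024). The second assumes a well-specified model, a particular link, or a particular covariate distribution (Wang et al., 2019; Shen et al., 2023; Ding et al., 2025).

**Comparison with convex guarantees.** Talwar et al. (2014) prove Gaussian-width bounds for convex losses on convex sets. Theorem 1 gives a bound of this form for index losses with neither kind of convexity. Arora et al. (2022) determine the optimal rate for *convex* Lipschitz generalized linear models. Corollary 3 matches that rate for full-rank designs, up to logarithmic factors. Approximate privacy is essential here, since for $\delta=0$ even linear losses require total error $\Omega(p/\epsilon)$ (Bassily et al., 2014).

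**Comparison for PCA.** For $k=1$, Le et al. (2026) obtain $\sin^2$-error $\widetilde O\big((d\sigma_1^2\|U\|_\infty^2+1)/(\epsilon^2\Delta_1^2)\big)$ under gap conditions that include $\Delta_1=\widetilde\Omega(\sqrt d/\epsilon)$. Corollary 4(3) has no such condition, and $\mu_1=\sigma_1\max_i|U_{i1}|$ involves only the first singular vector. It does take a bound on $\mu_1$ as input. Corollary 4(2) is gap-free, and it improves the $\widetilde O(k\sqrt d/\epsilon)$ bound of Dwork et al. (2014) when $\mu_k\ll1/\sqrt k$. For $k>1$ it does not imply the subspace bound of Le et al.

**Running time.** The PCA algorithms just mentioned run in polynomial time, whereas our results are information-theoretic. Our class contains NP-hard problems, such as $\ell_1$-PCA (McCoy and Tropp, 2011). We leave open whether our rates can be attained with polynomially many calls to a non-private optimizer.

### 1.3 Our approach and techniques

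Take $k=L=1$ and let $\Theta$ be the unit ball. To have error about $\sqrt p/\epsilon$, a Gibbs measure $e^{-mF}$ needs inverse temperature $m\approx\epsilon\sqrt p$. It is then private if a single loss fluctuates by only about $1/\sqrt p$ under the measure. For convex losses, a regularizer enforces this concentration (Gopi et al., 2022). Without convexity there can be two distant wells of equal depth, and one record can change their relative weight by $e^{\Omega(m)}$.

**Nested centers.** We make coarse decisions at high temperature and fine decisions at low temperature. We introduce auxiliary points $c_1,\dots,c_J\in\mathbb R^p$, each tied to $\theta$ by a quadratic penalty. We sample the centers in order, and sample $\theta$ last. At each step the inverse temperature and the strength of the penalty both double. A center is scored by the free energy of the variables that remain.

**Concentration without convexity.** The centers range over all of $\mathbb R^p$, so translating one of them leaves the partition function unchanged. This identity and Jensen's inequality show that $\theta-c_j$ is subgaussian at scale $2^{-j}$ in every direction, *for every objective $F$*. The vector $\theta-c_j$ may be long, but an index loss inspects only a few of its coordinates. The same proof works for volume-preserving shears, which is how we handle deep networks.

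**Telescoping the privacy loss.** Once $c_{j-1}$ is fixed, an individual's loss is determined up to about $2^{-j}$. The next step can therefore use inverse temperature about $2^j$. After logarithmically many steps the temperature is low enough to select a near-optimal point.

**Analysis technique.** It remains to show that the early, hot steps do not commit to a bad region. Using Talagrand's transportation inequality, we bound their total effect by that of adding one Gaussian linear term to $F$. This gives the Gaussian width.

## 2 Preliminaries

**Notation.** We write $\|\cdot\|$ for the Euclidean norm of a vector and $\|\cdot\|_2$ for the spectral norm of a matrix. Matrices used as parameters carry the Frobenius inner product. The set $\Theta$ is compact with diameter $R>0$, since the case $R=0$ is trivial. The notation $\widetilde O$ hides polylogarithmic factors in $n$, the dimensions, and $1/\delta$.

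**Differential privacy.** A dataset is a list of $n$ losses from a fixed class, and two datasets are neighbors if one loss is replaced. An algorithm $\mathcal M$ is $(\epsilon,\delta)$-differentially private if $\Pr[\mathcal M(D)\in\mathcal O]\le e^\epsilon\Pr[\mathcal M(D')\in\mathcal O]+\delta$ for all neighbors $D,D'$ and all events $\mathcal O$.

**Narrow losses.** Our proof uses only the following property of index losses.

**Definition 6.** A *shear* is a Borel map $u:\mathbb R^p\to\mathbb R^p$ with $\|u(c)\|\le1$ such that $c\mapsto c+t\,u(c)$ preserves Lebesgue measure for every $t\ge0$.

**Definition 7.** Let $k\ge1$. A function $f:\Theta\to\mathbb R$ is *$(L,k)$-narrow* if there are a Borel function $\widetilde f:\mathbb R^p\to\mathbb R$ and a set $\mathcal U$ of at most $5^k$ shears such that
$$
|f(\theta)-\widetilde f(c)|\le2L\max_{u\in\mathcal U}\langle u(c),\theta-c\rangle\qquad\text{for all }\theta\in\Theta,\ c\in\mathbb R^p.\tag{1}
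$$

Taking $c=\theta$ shows that $\widetilde f=f$ on $\Theta$. Hence a narrow loss is $2L$-Lipschitz on $\Theta$.

Let $\mathcal V_k$ be a $1/2$-net of the unit sphere of $\mathbb R^k$ with at most $5^k$ points, so that $\|y\|\le2\max_{v\in\mathcal V_k}\langle v,y\rangle$ for all $y$. A $k$-index loss $\phi(B\theta)$ with constant $L$ is $(L,k)$-narrow: take $\widetilde f(c)=\phi(Bc)$ and the constant shears $B^\top v$ for $v\in\mathcal V_k$.

## 3 Our Algorithm

We abbreviate $c_{\le j}=(c_1,\dots,c_j)$ and $c_{<j}=(c_1,\dots,c_{j-1})$. The output is treated as a last center, $c_{J+1}=\theta$.

---

**Algorithm 1: Nested Exponential Mechanism**

**Input:** total loss $F$, set $\Theta$, parameters $n,L,k,\epsilon,\delta$.

1. Fix an $(R/n^2)$-net $\mathcal N\subset\Theta$ with $|\mathcal N|\le(3n^2)^p$, independently of the data.
2. Set
$$
J=\big\lceil\log_2\big(np\log(3n^2)\big)\big\rceil,\qquad
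\sigma=\frac{16(J+1)L}{\epsilon}\sqrt{2\log\frac{3\cdot5^k}{\delta}},\qquad
m_j=\frac{2^j}{\sigma R}\quad(0\le j\le J+1).
$$
3. For $1\le j\le J$, let $\nu_j$ be Lebesgue measure on $\mathbb R^p$ multiplied by $(\sigma^2m_j^2/2\pi)^{p/2}$. Let $\nu_{J+1}$ be counting measure on $\mathcal N$.
4. Define
$$
\Psi_{J+1}(c_1,\dots,c_J,\theta)=-F(\theta)-\frac{\sigma^2}2\sum_{j=1}^Jm_j\|\theta-c_j\|^2,
$$
and, for $j=J+1,\dots,1$,
$$
\Psi_{j-1}(c_{<j})=\frac1{m_j}\log\int e^{m_j\Psi_j(c_{\le j})}\,d\nu_j(c_j).\tag{2}
$$
5. For $j=1,\dots,J+1$, sample $c_j$ from the density $e^{m_j(\Psi_j(c_{\le j})-\Psi_{j-1}(c_{<j}))}$ with respect to $\nu_j$.
6. **Return** $\widehat\theta=c_{J+1}$.

---

The algorithm accesses the data only through the values of $F$ on $\mathcal N$. It never uses the measurement matrices or the shears.

**Privacy analysis.** Lemma 12 shows that $\sigma m_j\langle u(c_j),\theta-c_j\rangle$ has a standard subgaussian upper tail for every shear $u$. We then interpolate between neighboring datasets. The derivative of the log-density is a sum of $J+1$ martingale differences, and the $j$th one has size about $L\sqrt k\,m_j/(\sigma m_{j-1})=2L\sqrt k/\sigma$.

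**Utility analysis.** Lemma 10 bounds $\Psi_0$ by the expected optimum of a Gaussian perturbation of the objective. Comparing $\Psi_0$ for $F$ and for a scaled copy of $F$ then bounds an exponential moment of the excess loss. Appendix B gives both proofs.

## 4 Related work

**Private PCA.** Coherence-dependent guarantees under finer notions of adjacency were developed by Hardt and Roth (2013), Hardt and Price (2014), and d'Orsi and Novikov (2025). Nguyen et al. (2026) and Le et al. (2026) obtain row-level guarantees by filtering or clipping the rows that correlate with the current iterate. We borrow that idea, but clip the objective itself. Theorem 1 can optimize the clipped objective even though it is no longer quadratic.

**Private optimization.** Adding a random linear term is the objective perturbation method of Chaudhuri et al. (2011). Neel et al. (2020) study it for nonconvex losses on discrete parameter sets. Bassily et al. (2022) give margin-based private learning bounds for networks using random projections.

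**Origins of the construction.** Recursion (2) has the form of the Parisi recursion for spin glasses (Parisi, 1980). Lemma 10 is a discrete analogue of one direction of its stochastic control representation (Auffinger and Chen, 2015). Gaussian auxiliary centers appear in local entropy (Baldassi et al., 2015), stochastic localization (Eldan, 2013), and the proximal sampler (Lee et al., 2021). Asadi and Abbe (2020) combine Gibbs measures at several temperatures with chaining to bound generalization error. Our contribution is the use of this structure, together with the change of variables in Lemma 12, to obtain privacy without convexity.

## 5 AI use statement

This paper was produced by an AI system. Its proofs have not been refereed or formally verified.

## A Main Tools

**Gaussian transportation.** The utility proof rests on the following inequality.

**Theorem 8 (Talagrand, 1996).** *Every probability measure $\pi$ on $\mathbb R^p$ has a coupling $(X,g)$, with $X\sim\pi$ and $g\sim N(0,I)$, such that $\mathbb E\|X-g\|^2\le2\,\mathrm{KL}(\pi\,\|\,N(0,I))$.*

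We use its standard dual form.

**Lemma 9.** *If $\varphi:\mathbb R^p\to\mathbb R$ is Lipschitz and $m>0$, then*
$$
\frac1m\log\mathbb E\,e^{m\varphi(g)}\le\mathbb E\sup_{y\in\mathbb R^p}\Big[\varphi(g+y)-\frac{\|y\|^2}{2m}\Big].
$$

*Proof.* Let $\pi$ have density proportional to $e^{m\varphi}$ with respect to $N(0,I)$. The left side equals $\mathbb E_\pi\varphi-\frac1m\mathrm{KL}(\pi\,\|\,N(0,I))$. By Theorem 8, this is at most $\mathbb E\big[\varphi(X)-\|X-g\|^2/(2m)\big]$. Take $y=X-g$. ∎

**Geometry.** A set of diameter $R$ in $\mathbb R^p$ contains an $r$-net of itself with at most $(1+2R/r)^p$ points. Its width satisfies $R/\sqrt{2\pi}\le w(\Theta)\le R\sqrt p$.

**Uniform convergence.** Let $(a_i,\phi_i)$ be i.i.d. copies of a record $(a,\phi)$ as in Corollary 3. Symmetrization and the contraction principle (Ledoux and Talagrand, 1991) give
$$
\mathbb E\sup_{\|\theta\|\le1}\Big[\mathbb E\,\phi(\langle a,\theta\rangle)-\frac1n\sum_i\phi_i(\langle a_i,\theta\rangle)\Big]\le\frac2{\sqrt n}.\tag{3}
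$$

**Privacy tools.** Privacy parameters add under adaptive composition. For $N$ candidates with scores of sensitivity $1$, the exponential mechanism is $(\epsilon,0)$-private and has expected error $O((1+\log N)/\epsilon)$. If $D$ and $D'$ differ in $t\le1/\epsilon$ records and $h$ takes values in $[0,1]$, then group privacy gives
$$
\mathbb E\,h(\mathcal M(D))\le e\,\mathbb E\,h(\mathcal M(D'))+et\delta.\tag{4}
$$

## B Algorithm Analysis

### B.1 Properties of the recursion

In this subsection $F$ is an *arbitrary* real function on $\mathcal N$. We write $\Psi_0[F]$ for the final value of recursion (2). Expectations involving $c_1,\dots,c_J,\theta$ refer to the law sampled by Algorithm 1 with objective $F$.

**Lemma 10.** *Every $\Psi_j$ is finite, and*
$$
-\min_{\mathcal N}F\le\Psi_0[F]\le\mathbb E\max_{\theta\in\mathcal N}\big[\sigma\sqrt J\langle g,\theta\rangle-F(\theta)\big]+\frac{\log|\mathcal N|}{m_{J+1}}.
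$$

*Proof.* Put $Q_j(\theta)=F(\theta)+\frac{\sigma^2}2\sum_{i=1}^jm_i\|\theta-c_i\|^2$ and $\ell=\log|\mathcal N|/m_{J+1}$. Let $g_1,\dots,g_J$ be independent standard Gaussian vectors, and let $S_j=g_{j+1}+\dots+g_J$. We prove by backward induction on $j\le J$ that, for every fixed $c_{\le j}$,
$$
-\min_{\theta\in\mathcal N}Q_j(\theta)\le\Psi_j(c_{\le j})\le\ell+\mathbb E\max_{\theta\in\mathcal N}\big[\sigma\langle S_j,\theta\rangle-Q_j(\theta)\big].\tag{5}
$$
For $j=J$, these are the usual bounds on a log-sum-exp.

Assume (5) for some $j\ge1$. For every $\theta$, the normalization of $\nu_j$ gives $\int e^{-\sigma^2m_j^2\|\theta-c_j\|^2/2}\,d\nu_j(c_j)=1$. Substituting $\Psi_j\ge-Q_j(\theta)$ in (2) therefore gives $\Psi_{j-1}\ge-Q_{j-1}(\theta)$.

For the upper bound, substitute $c_j=x/(\sigma m_j)$. Then $d\nu_j=(2\pi)^{-p/2}dx$, and
$$
-Q_j(\theta)=-\frac{\|x\|^2}{2m_j}+\sigma\langle x,\theta\rangle-\frac{\sigma^2m_j}2\|\theta\|^2-Q_{j-1}(\theta).
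$$
Hence $\Psi_{j-1}\le\ell+\frac1{m_j}\log\mathbb E\,e^{m_j\varphi(g_j)}$, where
$$
\varphi(x)=\mathbb E_{S_j}\max_{\theta\in\mathcal N}\Big[\sigma\langle x+S_j,\theta\rangle-\frac{\sigma^2m_j}2\|\theta\|^2-Q_{j-1}(\theta)\Big]
$$
is Lipschitz. Apply Lemma 9, and move the supremum over $y$ inside $\mathbb E_{S_j}$ and the maximum. This can only increase the bound. Since
$$
\sup_y\Big[\sigma\langle y,\theta\rangle-\frac{\|y\|^2}{2m_j}\Big]=\frac{\sigma^2m_j}2\|\theta\|^2,
$$
the quadratic term cancels, and we obtain (5) for $j-1$. The case $j=0$ is the claim. ∎

The next lemma is where we use that the temperatures decrease.

**Lemma 11.** *Let $h(c_1,\dots,c_J,\theta)$ be a real Borel function, and let $\Psi_j^h$ be obtained by running (2) from $\Psi_{J+1}^h=\Psi_{J+1}+h$. For $1\le j\le J+1$,*
$$
\mathbb E\big[e^{m_jh}\mid c_{<j}\big]\le\exp\big(m_j(\Psi_{j-1}^h-\Psi_{j-1})\big).
$$

*Proof.* Let $D_j=\Psi_j^h-\Psi_j$. By (2) and the sampling rule,
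$$
e^{m_jD_{j-1}}=\mathbb E\big[e^{m_jD_j}\mid c_{<j}\big].\tag{6}
$$
Since $D_{J+1}=h$, this proves the case $j=J+1$. Suppose the claim holds for $j+1$. As $m_j\le m_{j+1}$, Jensen's inequality gives
$$
e^{m_jD_j}\ge\Big(\mathbb E\big[e^{m_{j+1}h}\mid c_{\le j}\big]\Big)^{m_j/m_{j+1}}\ge\mathbb E\big[e^{m_jh}\mid c_{\le j}\big].
$$
Substituting this in (6) proves the claim for $j$. ∎

**Lemma 12.** *For every $1\le j\le J$, every shear $u$ and every $\lambda\ge0$,*
$$
\mathbb E\exp\big(\lambda\sigma m_j\langle u(c_j),\theta-c_j\rangle\big)\le e^{\lambda^2/2}.
$$

*Proof.* Let $t=\lambda/(\sigma m_j)$ and $T(c)=c+t\,u(c)$. Define
$$
h=\frac{\sigma^2m_j}2\Big(\|\theta-c_j\|^2-\|\theta-T(c_j)\|^2\Big).
$$
Then $\Psi_{J+1}^h$ is $\Psi_{J+1}$ with $c_j$ replaced by $T(c_j)$. While the later variables are integrated out, $c_j$ is only a parameter. Therefore $\Psi_j^h(c_{<j},c_j)=\Psi_j(c_{<j},T(c_j))$.

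The map $T$ preserves $\nu_j$, so $\Psi_{j-1}^h=\Psi_{j-1}$. Lemma 11 now gives $\mathbb E\,e^{m_jh}\le1$. Finally,
$$
m_jh=\lambda\sigma m_j\langle u(c_j),\theta-c_j\rangle-\frac{\lambda^2}2\|u(c_j)\|^2,
$$
and $\|u(c_j)\|\le1$. ∎

### B.2 Privacy Analysis

We first bound the contribution of a single loss. The objective defining the law is still arbitrary.

**Lemma 13.** *Let $f$ be $(L,k)$-narrow, and put $M_j=\mathbb E[f(\theta)\mid c_{\le j}]$ for $0\le j\le J+1$. Define*
$$
\mathcal S(f)=\sum_{j=1}^{J+1}m_j(M_j-M_{j-1}).
$$
*For every event $\mathcal O$ of probability $q>0$,*
$$
\mathbb E\big[\,|\mathcal S(f)|\ \big|\ \mathcal O\big]\le\frac{8(J+1)L}{\sigma}\sqrt{2\log\frac{5^k}q}.
$$

*Proof.* Fix any point $c_0\in\Theta$. For $0\le j\le J$, let
$$
Y_j=\frac{\sigma m_j}{2L}\,|f(\theta)-\widetilde f(c_j)|.
$$
We claim that, for all $\lambda\ge0$,
$$
\mathbb E\,e^{\lambda Y_j}\le5^ke^{\lambda^2/2}.\tag{7}
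$$
For $j\ge1$, use (1), bound the maximum of the exponentials by their sum, and apply Lemma 12. For $j=0$, (1) gives $Y_0\le\sigma m_0R=1$, and $e^\lambda\le e^{1/2}e^{\lambda^2/2}$.

By Jensen's inequality, (7) also holds for any conditional expectation $\overline Y$ of $Y_j$. Applying Jensen's inequality again,
$$
e^{\lambda\mathbb E[\overline Y\mid\mathcal O]}\le\mathbb E[e^{\lambda\overline Y}\mid\mathcal O]\le5^ke^{\lambda^2/2}/q.
$$
The choice $\lambda=\sqrt{2\log(5^k/q)}$ yields
$$
\mathbb E[\overline Y\mid\mathcal O]\le\sqrt{2\log(5^k/q)}.\tag{8}
$$

The value $\widetilde f(c_{j-1})$ is determined by $c_{<j}$, so we may subtract it inside both $M_j$ and $M_{j-1}$. Since $m_j=2m_{j-1}$,
$$
m_j|M_j-M_{j-1}|\le\frac{4L}\sigma\Big(\mathbb E[Y_{j-1}\mid c_{\le j}]+\mathbb E[Y_{j-1}\mid c_{<j}]\Big).
$$
Apply (8) to both terms and sum over $j$. ∎

**Lemma 14.** *On datasets of $(L,k)$-narrow losses, Algorithm 1 is $(\epsilon,\delta)$-differentially private.*

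*Proof.* Suppose that a loss $f$ is replaced by $f'$. For $t\in[0,1]$, run the algorithm with objective $F_t=F+t(f'-f)$. Write $\mathbb E_t$ and $\mathcal S_t$ for the corresponding expectation and the quantity in Lemma 13. The joint density of $(c_1,\dots,c_{J+1})$ is
$$
\pi_t=\exp\Big(\sum_{j=1}^{J+1}m_j(\Psi_j-\Psi_{j-1})\Big).
$$

We have $\partial_t\Psi_{J+1}=f(\theta)-f'(\theta)$. Differentiating (2) and using backward induction gives
$$
\partial_t\Psi_j=\mathbb E_t[f(\theta)-f'(\theta)\mid c_{\le j}].
$$
These derivatives are bounded by $\max_{\mathcal N}|f-f'|$, uniformly in the centers. Thus each integrand and its derivative are bounded by a constant multiple of the integrand at $t=0$. This justifies differentiating under the integral signs, here and below.

It follows that $\partial_t\log\pi_t=\mathcal S_t(f)-\mathcal S_t(f')$. Fix an output event $\mathcal O$ and let $q(t)$ be its probability under $\pi_t$. Then
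$$
q'(t)=\mathbb E_t\big[\mathbf 1_{\mathcal O}\,(\mathcal S_t(f)-\mathcal S_t(f'))\big].
$$
Whenever $q(t)\ge\delta/3$, Lemma 13 and the choice of $\sigma$ give
$$
\frac{|q'(t)|}{q(t)}\le\frac{16(J+1)L}\sigma\sqrt{2\log\frac{3\cdot5^k}\delta}=\epsilon.
$$
So $t\mapsto\log\max\{q(t),\delta/3\}$ is $\epsilon$-Lipschitz. Since $e^\epsilon\le3$,
$$
q(0)\le e^\epsilon\max\{q(1),\delta/3\}\le e^\epsilon q(1)+\delta.\qquad∎
$$

### B.3 Utility Analysis

*Proof of Theorem 1.* Privacy is Lemma 14. Adding a constant to $F$ does not change the output law, so we assume $\min_\Theta F=0$. The function $F$ is $2nL$-Lipschitz, and therefore $\min_{\mathcal N}F\le2LR/n$. The parameters satisfy
$$
\frac{\log|\mathcal N|}{m_{J+1}}\le\frac{\sigma R}{2n},\qquad\sigma\ge4L,\qquad J+1=O(\log(2np)).
$$

Let $\eta\in(0,1]$. Apply Lemma 11 with $j=1$ and $h=\eta F(\theta)$, and then apply both bounds of Lemma 10:
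$$
\begin{aligned}
\frac1{m_1}\log\mathbb E\,e^{m_1\eta F(\widehat\theta)}
&\le\Psi_0[(1-\eta)F]-\Psi_0[F]\\
&\le\mathbb E\max_{\theta\in\Theta}\big[\sigma\sqrt J\langle g,\theta\rangle-(1-\eta)F(\theta)\big]+\frac{\sigma R}n.
\end{aligned}\tag{9}
$$
By Jensen's inequality, the left side is at least $\eta\,\mathbb EF(\widehat\theta)$.

**The general bound.** Taking $\eta=1$ gives
$$
\mathbb EF(\widehat\theta)\le\sigma\sqrt J\,w(\Theta)+\sigma R\le\sigma\big(\sqrt J+\sqrt{2\pi}\big)w(\Theta).
$$
Substituting $\sigma$ proves the first claim. By Markov's inequality applied to (9), $F(\widehat\theta)$ exceeds this bound by more than $\frac12\sigma R\log(1/\beta)$ with probability at most $\beta$.

**Quadratic growth.** Take $\eta=1/2$. Since $\mathbb E\langle g,\theta^\star\rangle=0$, the expected maximum in (9) is at most
$$
\mathbb E\sup_{y\in\mathbb R^p}\Big[\sigma\sqrt J\langle g,y\rangle-\frac\kappa2\|y\|^2\Big]=\frac{\sigma^2Jp}{2\kappa}.
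$$
Some point of $\Theta$ is at distance $r\ge R/2$ from $\theta^\star$, and $\kappa r^2\le2nLr$. Hence $R/n\le4L/\kappa\le\sigma/\kappa$. Inequality (9) now gives $\mathbb EF(\widehat\theta)\le3\sigma^2Jp/\kappa$, which is the second claim. ∎

## C Applications

### C.1 Generalized linear models

*Proof of Corollary 3.* The unit ball has width at most $\sqrt d$. Theorem 1 with $k=L=1$ gives the first empirical bound, and (3) gives its population version.

For the second bound we use a random projection, as Arora et al. (2022) do for convex losses. Assume $n\epsilon\ge1$, since otherwise the output $0$ suffices. Let $r=\lceil n\epsilon\rceil$, and let $\Pi\in\mathbb R^{r\times d}$ have independent $N(0,1/r)$ entries. Write $[y]$ for the Euclidean projection of $y$ onto the unit ball.

Run Algorithm 1 on the unit ball of $\mathbb R^r$ with losses $y\mapsto\phi_i(\langle[\Pi a_i],y\rangle)$. Call its output $\widehat y$, and return $\widehat\theta=\Pi^\top\widehat y$. This is private for every fixed $\Pi$.

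For fixed $a,\theta$ in the unit ball, $\mathbb E(\langle\Pi a,\Pi\theta\rangle-\langle a,\theta\rangle)^2\le2/r$. Moreover,
$$
\|\Pi a-[\Pi a]\|=(\|\Pi a\|-1)_+\le\big|\|\Pi a\|^2-\|a\|^2\big|,
$$
so $\mathbb E\|\Pi a-[\Pi a]\|^2\le2/r$, and likewise for $\theta$. Using Cauchy–Schwarz, $\mathbb E\|\Pi\theta\|^2\le1$ and $\|\widehat y\|\le1$, we obtain
$$
\mathbb E\big|\langle[\Pi a],[\Pi\theta]\rangle-\langle a,\theta\rangle\big|\le3\sqrt{2/r},\qquad
\mathbb E\big|\langle a,\widehat\theta\rangle-\langle[\Pi a],\widehat y\rangle\big|\le\sqrt{2/r}.\tag{10}
$$
Let $\theta^\star$ minimize $F$ over the unit ball, and compare $\widehat y$ with $[\Pi\theta^\star]$. Theorem 1 and (10) bound the expected average excess by
$$
4\sqrt{2/r}+\widetilde O\big(\sqrt r/(n\epsilon)\big)=\widetilde O(1/\sqrt{n\epsilon}).
$$
For population risk, let $\theta^\star$ be the population minimizer. Apply (3) to the projected records conditionally on $\Pi$, and apply (10) to a fresh record. ∎

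### C.2 Projection pursuit and PCA

*Proof of Corollary 4.* **Part 1.** The map $X\mapsto X^\top a_i$ has operator norm at most $1$, so $-\phi(X^\top a_i)$ is a $k$-index loss with constant $L$. The feasible set lies in a ball of radius $\sqrt k$ in $\mathbb R^{dk}$, so its width is at most $k\sqrt d$. Apply Theorem 1.

**Part 2.** The function $\phi_\mu(y)=\min\{\|y\|^2,\mu^2\}$ is $2\mu$-Lipschitz. We always have $\sum_i\phi_\mu(X^\top a_i)\le\|AX\|_F^2$, with equality at $X=V_k$ if $\mu\ge\mu_k$. In that case $V_k$ maximizes the clipped objective, and
$$
\|AV_k\|_F^2-\|AX\|_F^2\le\sum_i\phi_\mu(V_k^\top a_i)-\sum_i\phi_\mu(X^\top a_i).\tag{11}
$$

Run Part 1 with $\phi_\mu$ for each $\mu=2^{-j}$, $0\le j\le\lceil2\log_2d\rceil$, dividing a budget of $(\epsilon/2,\delta)$ equally among the runs. One value satisfies $\mu_k\le\mu\le\max\{2\mu_k,d^{-2}\}$. Since $k^{3/2}\sqrt d\le d^2$, inequality (11) shows that this run has the claimed error.

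Select among the outputs by the exponential mechanism with budget $\epsilon/2$ and score $\|AX\|_F^2$. This score has sensitivity $1$, so the selection adds expected error $\widetilde O(1/\epsilon)$.

**Part 3.** Let $\operatorname{ex}(x)$ be the right side of (11) for $k=1$. Every unit vector $x$ satisfies
$$
\operatorname{ex}(x)\ge\sigma_1^2-\|Ax\|^2\ge\Delta_1\sin^2\angle(x,v_1).\tag{12}
$$
Use half of the budget to run Part 1 with $\phi_\mu$. By Markov's inequality, with probability at least $0.95$ its output $x_0$ has $\operatorname{ex}(x_0)\le E$, for a bound $E=\widetilde O(\mu\sqrt d/\epsilon)$.

If $E>\Delta_1/4$, the claim is trivial, because $\sin^2\le1\le16E^2/\Delta_1^2$. Otherwise, (12) lets us choose the sign of $v_1$ so that it is within $30^\circ$ of $x_0$.

Use the remaining budget to run Algorithm 1 with the same losses on the cap $\Theta=\{x:\|x\|=1,\ \langle x,x_0\rangle\ge1/2\}$. This cap contains $v_1$, and each of its points satisfies $\langle x,v_1\rangle\ge0$. On the cap, therefore,
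$$
\sin^2\angle(x,v_1)\ge1-\langle x,v_1\rangle=\tfrac12\|x-v_1\|^2.
$$
So quadratic growth holds with $\kappa=\Delta_1/2$. Conditionally on $x_0$, Theorem 1 and (12) give $\mathbb E\sin^2\angle(\widehat x,v_1)=\widetilde O(d\mu^2/(\epsilon^2\Delta_1^2))$. A second application of Markov's inequality, with failure probability $0.05$, finishes the proof. ∎

### C.3 Deep networks

*Proof of Corollary 5.* We show that each loss $f(\theta)=\phi(h_H)$ is $(\sqrt H,k)$-narrow. Given arbitrary weights $c=(C_1,\dots,C_H)$, define a clipped forward pass by
$$
\widetilde h_0=a,\qquad\widetilde h_\ell=\big[\rho(C_\ell\widetilde h_{\ell-1})\big],\qquad\widetilde f(c)=\phi(\widetilde h_H),
$$
where $[\cdot]$ is again projection onto the unit ball.

For $\theta\in\Theta$ we have $\|h_\ell\|\le1$ for all $\ell$. Put $r_\ell=(W_\ell-C_\ell)\widetilde h_{\ell-1}$. Both $\rho$ and the projection are nonexpansive, so
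$$
\|h_\ell-\widetilde h_\ell\|\le\|W_\ell h_{\ell-1}-C_\ell\widetilde h_{\ell-1}\|\le\|h_{\ell-1}-\widetilde h_{\ell-1}\|+\|r_\ell\|.
$$
With $r=(r_1,\dots,r_H)\in\mathbb R^k$, this gives
$$
|f(\theta)-\widetilde f(c)|\le\sum_\ell\|r_\ell\|\le\sqrt H\,\|r\|\le2\sqrt H\max_{v\in\mathcal V_k}\langle v,r\rangle.
$$

Split each $v\in\mathcal V_k$ into layers $(v_1,\dots,v_H)$, and define
$$
u_v(c)=\big(v_1\widetilde h_0^\top,\dots,v_H\widetilde h_{H-1}^\top\big).
$$
Then $\|u_v(c)\|\le1$ and $\langle u_v(c),\theta-c\rangle=\langle v,r\rangle$. The map $c\mapsto c+t\,u_v(c)$ translates block $C_\ell$ by an amount depending only on $C_1,\dots,C_{\ell-1}$. Integrating the blocks in the order $C_H,\dots,C_1$ shows that it preserves Lebesgue measure. Thus $u_v$ is a shear and (1) holds. Now apply Theorem 1 with $w(\Theta)\le R\sqrt p$. ∎

## D Lower bound

We split the coordinates into blocks of size $k$ and encode $k$ private bits in each block. Hiding a discrete problem in a packing is also the idea behind the lower bound of Ganesh et al. (2022) for general losses.

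*Proof of Theorem 2.* **Construction.** A maximal $1/2$-separated subset of the unit ball of $\mathbb R^k$ is also a $1/2$-cover. Comparing volumes shows that it has at least $2^k$ points. Choose distinct points $x_s$ from it, indexed by $s\in\{-1,1\}^k$.

For each $i\le k$, the function $x_s\mapsto s_i/4$ is $1$-Lipschitz on these points. By McShane's extension formula and truncation, it extends to a $1$-Lipschitz function $\psi_i:\mathbb R^k\to[-1/4,1/4]$.

Let $b=\lfloor p/k\rfloor$ and $t=\lfloor1/\epsilon\rfloor$. Write $\theta^{(1)},\dots,\theta^{(b)}$ for disjoint blocks of $k$ coordinates of $\theta$. For $\omega\in\{-1,1\}^{b\times k}$, the dataset $D_\omega$ contains, for each pair $(j,i)$, exactly $t$ copies of the loss
$$
\theta\mapsto-\frac{\omega_{ji}}{\sqrt b}\,\psi_i\big(\sqrt b\,\theta^{(j)}\big).
$$
Each is a $k$-index loss with constant $1$. There are $tbk\le p/\epsilon\le n$ of them, and the remaining losses are zero.

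**The excess loss.** The point with blocks $x_{\omega_j}/\sqrt b$, and zeros elsewhere, lies in the unit ball. It minimizes every loss simultaneously. Hence
$$
F(\theta)-\min_\Theta F=\frac t{4\sqrt b}\sum_{j,i}\big(1-\omega_{ji}Z_{ji}(\theta)\big),\qquad Z_{ji}(\theta)=4\psi_i\big(\sqrt b\,\theta^{(j)}\big)\in[-1,1].
$$

**Privacy.** Fix $(j,i)$ and all other entries of $\omega$. Let $P_+$ and $P_-$ be the expectations of $(1+Z_{ji}(\widehat\theta))/2$ when $\omega_{ji}=1$ and $\omega_{ji}=-1$, respectively. The two datasets differ in $t$ records, so (4) gives $P_+\le eP_-+e/100$. The average of $\mathbb E[1-\omega_{ji}Z_{ji}(\widehat\theta)]$ over the two signs is therefore
$$
(1-P_+)+P_-\ge\frac{1-P_++eP_-}{e}\ge\frac{1-e/100}e\ge\frac13.
$$

For uniformly random $\omega$, the expected excess is thus at least $tk\sqrt b/12$. Since $t\ge1/(2\epsilon)$ and $b\ge p/(2k)$,
$$
\frac{tk\sqrt b}{12}\ge\frac{\sqrt{kp}}{24\sqrt2\,\epsilon}\ge\frac{\sqrt{kp}}{34\,\epsilon}.
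$$
Some dataset $D_\omega$ has expected excess at least this average. ∎
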